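# Three-loop critical behavior of a spin impurity at the boson superfluid–Mott insulator transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trapping site at the two-dimensional superfluid–Mott insulator transition has a critical point of its own, described by a spin with an easy-plane coupling to the $O(2)$ Wilson–Fisher theory. Its exponents have been known to second order in $\epsilon=3-d$. We obtain them to third order, for every spin $S$ and an $O(N)$ bulk. They follow from the three-loop renormalization group equations of an impurity with arbitrary noncommuting matrix couplings to an arbitrary quartic scalar theory, which we derive in closed form. The same equations give the $\epsilon^3$ exponents of an isotropic spin in a critical $O(3)$ antiferromagnet. We check the equations against known limits and compare the exponents with published numerical work.

## I. Introduction

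Huang *et al.* [1] found that a single trapping site in the critical Bose–Hubbard model changes its charge through a continuous transition. Whitsitt and Sachdev [2] and Chen *et al.* [3] identified this critical impurity, now called the halon, with a spin-1/2 whose transverse components couple to the superfluid order parameter. Reference [2] computed its exponents through order $\epsilon^2$, adapting the theory of an isotropic spin in a critical antiferromagnet [4]. Both problems have recently been studied using anomalies [5] and on the fuzzy sphere [6].

To our knowledge, neither $\epsilon$ expansion has been carried past two loops at finite $S$. More is known in special limits:

- For a Gaussian bulk, the easy-plane model was treated at two loops in Ref. [7]. The three-loop beta function is known when the couplings are all the generators of a simple Lie algebra [8,9].
- For an interacting bulk, there are results for commuting couplings [10,11] and for large $S$ [12].

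These limits do not determine the three-loop diagrams in which both the bulk interaction and the ordering of the spin operators matter.

Here we compute all three-loop diagrams, without assuming any algebra for the impurity couplings. For the halon, the transverse and longitudinal spin correlations decay as $\tau^{-\eta'}$ and $\tau^{-\eta_z}$, with

$$
\begin{aligned}
\eta'&=\epsilon-1.3359\,\epsilon^2-0.8777\,\epsilon^3+O(\epsilon^4),\\
\eta_z&=2\epsilon-0.6719\,\epsilon^2-2.3890\,\epsilon^3+O(\epsilon^4).
\end{aligned}\tag{1}
$$

The exact coefficients for all $N$ and $S$ are in Eqs. (23) and (24). General matrix couplings are needed even for this problem. When $S\ge3/2$, the fixed point contains an octupolar coupling, which first affects the exponents at order $\epsilon^3$.

Section II defines the model and the renormalization scheme. Section III evaluates the diagrams, and Section IV collects the flow equations and exponents. Section V gives checks and comparisons, and Section VI concludes. The appendices contain the spin algebra and the Gaussian three-loop integrals.

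## II. The model

### A. Continuum field theory

In $D=4-\epsilon$ spacetime dimensions we take the critical bulk action

$$
\mathcal S=\kappa\int d^Dx\left[\frac12(\partial\phi_a)^2+\frac{4\lambda_{abcd}}{4!}\phi_a\phi_b\phi_c\phi_d\right],\qquad \kappa=\frac{\Gamma(D/2-1)}{4\pi^{D/2}},\tag{2}
$$

with $\lambda_{abcd}$ totally symmetric. The free propagator is $G(x)=|x|^{-2+\epsilon}$. The impurity contributes the time-ordered factor

$$
\mathcal T\exp\int d\tau\,\big[h_a\phi_a(\tau,0)-M\big],\tag{3}
$$

where $h_a$ and $M$ are Hermitian matrices. We treat $M$ as an infinitesimal perturbation.

The model of Ref. [2] has

$$
\lambda_{abcd}=\lambda(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}),\qquad h_{1,2}=\gamma S_{x,y},\qquad h_{a>2}=0 .
$$

The bulk coupling of that paper is $g=6\lambda$ at leading order. Detuning the trapping potential corresponds to $M\propto S_z$.

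### B. Expansion in $\epsilon$

We use dimensional regularization and minimal subtraction, and write $\zeta_2=\pi^2/6$ and $\zeta_3=\zeta(3)$. The bulk anomalous dimension is $\gamma^\phi_{ab}=\lambda_{acde}\lambda_{bcde}/12+O(\lambda^3)$. At the $O(N)$ fixed point [13],

$$
\lambda^*=\frac{\epsilon+b_1\epsilon^2+\cdots}{N+8},\qquad \eta=2\gamma^\phi=\eta_2\epsilon^2+\eta_3\epsilon^3+\cdots,
$$

$$
b_1=\frac{3(3N+14)}{(N+8)^2},\qquad \eta_2=\frac{N+2}{2(N+8)^2},\qquad \eta_3=\eta_2\left(2b_1-\tfrac14\right).\tag{4}
$$

We seek $\beta_a=\mu\,dh_a/d\mu$ and the linear map $\Gamma(M)=\mu\,dM/d\mu$. At a fixed point the eigenvalues of $\Gamma$ are scaling dimensions. Those continuously connected to $S_\pm$ and $S_z$ are $\eta'/2$ and $\eta_z/2$. The correlation length exponents are $\nu'=(1-\eta'/2)^{-1}$ and $\nu_z=(1-\eta_z/2)^{-1}$.

Regard the impurity as a static particle. An irreducible $n$-loop vertex diagram is an ordered matrix product $W$ times an integral $I$. Each factor of $h^2$ or $\lambda$ adds one loop. Let $R'I$ be the integral with its subdivergences subtracted, and define

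$$
c=n\,\operatorname*{Res}_{\epsilon=0}R'I .
$$

The poles of $R'I$ do not depend on the infrared regulator, so we may choose the regulator separately for each diagram [14].

Inserting $M=1$ is the same as shifting the particle's frequency. The wave function counterterm is therefore the $M$ counterterm evaluated at $M=1$. The usual relation between simple poles and flow functions then gives

$$
\Gamma(M)=-\sum c\,\Big[W(M)-\tfrac12\{W(1),M\}\Big].\tag{5}
$$

In a diagram for the coupling $h_a$, the external boson attaches either to the impurity or to a bulk vertex. In the first case it is an insertion of $M=h_a$. Hence

$$
\beta_a=-\frac\epsilon2h_a+\gamma^\phi_{ab}h_b+\Gamma(h_a)+\Theta_a,\qquad \Theta_a=-\sum c\,W_a ,\tag{6}
$$

where the last sum is over diagrams of the second kind.

A scale-dependent unitary change of the impurity basis adds a commutator $[\Omega,M]$ to $\Gamma(M)$. Such terms have no physical effect, and we drop them.

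## III. Renormalization

Through three loops, $\Gamma$ has terms of order $h^2$, $h^4$, $h^6$, $\lambda^2h^2$ and $\lambda h^4$. The function $\Theta_a$ has terms of order $\lambda h^3$, $\lambda^2h^3$ and $\lambda h^5$. Tadpoles vanish. We use the notation

$$
D_aM=[h_a,M],\qquad F_{ab}=[h_a,h_b],\qquad H_{abc}=[h_a,F_{bc}],\qquad T_a=\lambda_{abcd}h_bh_ch_d,
$$

$$
(X|Y)M=\tfrac12\big([X,[Y,M]]+[Y,[X,M]]\big),\qquad M_{ab}=(h_a|h_b)M .
$$

### A. Spin renormalization in a Gaussian bulk

A diagram without bulk vertices is a set of propagators, or chords, with both ends on the impurity line. We denote it by a word, so that $abMab$ means $h_ah_bMh_ah_b$. On the line,

$$
G(\tau)=\frac1{\Gamma(2-\epsilon)}\int_0^\infty d\omega\,\omega^{1-\epsilon}e^{-\omega|\tau|}.
$$

For these diagrams the prefactor can be absorbed in $\mu$. Each chord then carries the measure $\omega^{1-\epsilon}d\omega$. Each gap between letters gives the inverse of the total frequency spanning it, and this factor is squared for the gap containing $M$.

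Appendix B evaluates the integrals. At one loop, $c=1$ for $aMa$. At two loops the nonzero values are $c=-1$ for $abMba$ and $c=1$ for $abMab$. Equation (5) gives

$$
\Gamma_1=\tfrac12(h_a|h_a),\qquad \Gamma_2=\tfrac14(F_{ab}|F_{ab}).\tag{7}
$$

At three loops there are ten irreducible words, each with five gaps $j$ in which $M$ can stand.

**Table I.** Three-loop coefficients $c$. The two starred words also occur reversed, with their entries reversed.

| word | $j=1$ | $j=2$ | $j=3$ | $j=4$ | $j=5$ |
|---|---|---|---|---|---|
| $abbcca$ | $-\zeta_2$ | $\zeta_2$ | $-\zeta_2$ | $\zeta_2$ | $-\zeta_2$ |
| $abccba$ | $1$ | $-1$ | $2$ | $-1$ | $1$ |
| $abcbca$ | $\zeta_2-1$ | $0$ | $-\zeta_2$ | $0$ | $\zeta_2-1$ |
| $abbcac^{\,*}$ | $\zeta_2$ | $-\zeta_2$ | $\zeta_2$ | $0$ | $-\zeta_2$ |
| $abccab$ | $0$ | $1$ | $-2$ | $1$ | $0$ |
| $abacbc$ | $\zeta_2$ | $0$ | $-\zeta_2$ | $0$ | $\zeta_2$ |
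| $abcacb^{\,*}$ | $\zeta_2-1$ | $-\zeta_2$ | $\zeta_2-1$ | $1$ | $-\zeta_2$ |
| $abcabc$ | $1-\zeta_2$ | $\zeta_2-1$ | $2-\zeta_2$ | $\zeta_2-1$ | $1-\zeta_2$ |

As shown in Appendix B, the fifty terms combine into

$$
\begin{aligned}
\Gamma_3(M)={}&\Big\{[\Gamma_2,\Gamma_1]-(h_a|\Gamma_2h_a)+\tfrac12(F_{ab}|\Gamma_1F_{ab})+\tfrac14(H_{abc}|H_{abc})\Big\}M\\
&-\zeta_2\big(M_{ab}F_{bc}F_{ca}+F_{ab}M_{bc}F_{ca}+F_{ab}F_{bc}M_{ca}\big).
\end{aligned}\tag{8}
$$

### B. Bulk corrections to the spin renormalization

**Order $\lambda^2h^2$.** Convolution with $\kappa G$ inverts $-\nabla^2$, so

$$
\kappa\,G*|x|^{q-2}=-\frac{|x|^q}{q(q+2-\epsilon)}.\tag{9}
$$

Apply this twice to $\frac{16}{6}\lambda_{acde}\lambda_{bcde}G^3$. The subtracted correction to the propagator is

$$
-\frac{\gamma^\phi_{ab}}{\epsilon}\Big[\big(1+\tfrac{13}4\epsilon+\cdots\big)|x|^{2\epsilon}-1\Big]G(x).
$$

In the one-loop diagram with chord length below 1, a propagator $|\tau|^{-2+\delta}$ gives $1/\delta$. Thus $c=-\frac{13}4$ for $W=\gamma^\phi_{ab}h_aMh_b$.

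**Order $\lambda h^4$.** Put $M$ at the origin. Place the bulk vertex at distance $r$ from it and at angle $\theta$ to the line, so that its distance from the line is $\rho=r\sin\theta$. Replace $\theta$ by

$$
t=\frac1p\int_0^\theta\frac{d\theta'}{\sin^{\epsilon}\theta'},\qquad p=\int_0^\pi\frac{d\theta'}{\sin^{\epsilon}\theta'}=\pi(1+\epsilon\ln2+\cdots).
$$

The integrals of $G$ over the two half-lines are $p\rho^{-1+\epsilon}t$ and $p\rho^{-1+\epsilon}(1-t)$. The measure is

$$
4\kappa\,d^Dx=\frac4{1-\epsilon}\,r^{3-\epsilon}dr\,\sin^2\theta\,dt .
$$

Since $\lambda_{abcd}$ is symmetric, only the number $j$ of legs to the left of $M$ matters. With the regulator $r<1$,

$$
I_j=-\frac{X_j}{3\epsilon},\qquad X_j=\frac{4p^4}{(1-\epsilon)\,j!\,(4-j)!}\int_0^1dt\,\frac{t^j(1-t)^{4-j}}{\sin^{2-4\epsilon}\theta}.\tag{10}
$$

Let $L(t)=\ln(2\sin\pi t)=-\sum_{m\ge1}\cos(2\pi mt)/m$. Then

$$
\int_0^1L\,dt=\int_0^1tL\,dt=0,\qquad \int_0^1t^2L\,dt=-\frac{\zeta_3}{2\pi^2}.\tag{11}
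$$

The integral $X_2$ is finite at $\epsilon=0$. Using $L''=-\pi^2/\sin^2\pi t$ and integrating twice by parts gives $X_2=6\zeta_3$.

For $X_3=X_1$, symmetrize $t^3(1-t)$ to $\frac12t(1-t)-t^2(1-t)^2$. The second piece contributes $-4\zeta_3$. For the first, note that near $t=0$ we have $\sin^{-2+4\epsilon}\theta\simeq[p(1-\epsilon)t]^{-2+\sigma}$, with $\sigma=2\epsilon/(1-\epsilon)$. Split the range at a small $t_0$ and use

$$
\int_{t_0}^{1/2}\frac{\pi^2t(1-t)}{\sin^2\pi t}\,dt=1-\ln2\pi t_0+o(1).
$$

This gives

$$
X_3=\frac{2p^2}{3(1-\epsilon)^3}\left[\frac1\sigma+1-\ln2\right]-4\zeta_3+O(\epsilon)=\frac{2\zeta_2}\epsilon+8\zeta_2-4\zeta_3+O(\epsilon).
$$

The pole is the subdivergence in which three legs collapse onto the line. Its counterterm is $2\zeta_2T_a/\epsilon$, as shown in the next subsection. With the same regulator, the counterterm diagram equals $2\zeta_2/[\epsilon^2(1-\epsilon)]$. Therefore

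$$
c_1=c_3=4\zeta_3-2\zeta_2,\qquad c_2=-6\zeta_3 .\tag{12}
$$

### C. Vertex renormalization

**Order $\lambda h^3$.** In this diagram, which we call the star, one bulk vertex joins the external boson to three points $\tau_1<\tau_2<\tau_3$ on the line. Fix the time of the vertex, and label each point by the variable $t_i$ of the direction from which it is seen. Then $G\,d\tau_i=p\rho^{-1+\epsilon}dt_i$, and

$$
I=-\frac{4p^2}{1-\epsilon}\int d\rho\,\rho^{-1+2\epsilon}\int_{0<t_1<t_2<t_3<1}d^3t .
$$

Regulate by $\ell<1$, where $\ell$ is any length in the diagram. This gives

$$
I=-\frac{Y_\ell}{2\epsilon},\qquad Y_\ell=4\zeta_2\Big[1+\epsilon-2\epsilon\Big\langle\ln\frac{\ell}{2\rho}\Big\rangle+O(\epsilon^2)\Big],\tag{13}
$$

where the average is over three ordered uniform variables. The counterterm is $2\zeta_2T_a/\epsilon$, and the contribution to $\Theta_a$ is $4\zeta_2T_a$.

We need two choices of $\ell$: the distance $r_i$ from the vertex to point $i$, and the separation $\tau_{ij}=\tau_j-\tau_i$. At $\epsilon=0$,

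$$
\ln\frac{r_i}{2\rho}=-L(t_i),\qquad \ln\frac{\tau_{ij}}{2\rho}=L(t_j-t_i)-L(t_i)-L(t_j).
$$

The variables $t_1$, $t_2-t_1$, $t_3-t_2$ and $1-t_3$ have density $3(1-t)^2$, so Eq. (11) gives $\langle L\rangle=-\zeta_3/(4\zeta_2)$. The variables $t_2$ and $t_3-t_1$ have density $6t(1-t)$, giving $\langle L\rangle=\zeta_3/(2\zeta_2)$.

All but one of the remaining diagrams reduce to the star with insertions of the subtracted factor

$$
E_\ell=\frac{\ell^\epsilon}{\epsilon(1-\epsilon)}-\frac1\epsilon .
$$

Using the same $\ell$ as the regulator, one such insertion gives

$$
R'I=-Y_\ell\left[\frac1{3\epsilon^2(1-\epsilon)}-\frac1{2\epsilon^2}\right].
$$

Its coefficient $c$ is $e_\ell=-2\zeta_2-4\zeta_2\langle\ln(\ell/2\rho)\rangle$. Explicitly,

$$
\begin{aligned}
e_{r_1}=e_{r_3}&=-2\zeta_2-\zeta_3,& e_{r_2}&=-2\zeta_2+2\zeta_3,\\
e_{12}=e_{23}&=-2\zeta_2+2\zeta_3,& e_{13}&=-2\zeta_2-4\zeta_3,
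\end{aligned}\tag{14}
$$

where the subscript $ij$ stands for $\tau_{ij}$.

**Order $\lambda^2h^3$.** Here a bubble replaces the bulk vertex. Suppose the external boson shares a vertex with the leg ending at point $i$. By Eq. (9), that leg becomes

$$
-2\kappa\,G*G^2=-\frac{r_i^\epsilon}{\epsilon(1-\epsilon)}\,G .
$$

Including the bulk counterterm, the insertion is $-E_{r_i}$. Hence $c=-e_{r_i}$.

**Order $\lambda h^5$.** Here one chord is added to the star. Number the four intervals of the line $0,1,2,3$, and let $(ij)$ denote a chord from interval $i$ to interval $j$. The diagrams $(00)$ and $(33)$ are reducible. Integrating $|\tau-\tau'|^{-2+\epsilon}$ over both ends and including the one-loop counterterms gives

$$
(01):\ E_{12},\qquad (11):\ -E_{12},\qquad (02):\ E_{13}-E_{12},\qquad (12):\ E_{12}+E_{23}-E_{13}.
$$

The diagrams $(23)$, $(22)$ and $(13)$ follow by reflection.

The chord $(03)$ encloses the star. Restricting its length $u$ to $u<1$, we find

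$$
R'I=-Y_{13}\int_0^1\!du\,u^{-2+\epsilon}\!\int_0^u\!ds\,(u-s)s^{-1+2\epsilon}+\frac{2\zeta_2}{\epsilon^2}
=-\frac{Y_{13}}{6\epsilon^2(1+2\epsilon)}+\frac{2\zeta_2}{\epsilon^2},
$$

so $c=-e_{13}$. Each $e_{ij}$ now multiplies four orderings, which form commutators of the chord with legs $i$ and $j$:

$$
\sum cW_a=\lambda_{abcd}\big[e_{12}F_{eb}F_{ec}h_d+e_{23}h_bF_{ec}F_{ed}+e_{13}F_{eb}h_cF_{ed}\big].\tag{15}
$$

## IV. Renormalization group summary

### A. General couplings

Collecting Section III, the three-loop flow is Eq. (6) with

$$
\boxed{\;\Gamma=\Gamma_1+\Gamma_2+\Gamma_3-\tfrac{13}8\gamma^\phi_{ab}D_aD_b-2\zeta_2(T_a|h_a)+\zeta_3\lambda_{abcd}D_aD_bD_cD_d\;}\tag{16}
$$

and

$$
\boxed{\;\begin{aligned}
\Theta_a={}&4\zeta_2T_a+2\lambda_{abcd}\Big[(\zeta_2-\zeta_3)(F_{eb}F_{ec}h_d+h_bF_{ec}F_{ed})+(\zeta_2+2\zeta_3)F_{eb}h_cF_{ed}\Big]\\
&-\lambda_{abef}\lambda_{efcd}\Big[2\zeta_2(h_bh_ch_d+h_ch_bh_d+h_ch_dh_b)+\zeta_3D_cD_dh_b\Big].
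\end{aligned}\;}\tag{17}
$$

The maps $\Gamma_{1,2,3}$ are given in Eqs. (7) and (8).

### B. The easy-plane impurity

Define

$$
C=S(S+1),\qquad k=\tfrac45(3C-1),\qquad w=\tfrac2{63}(k-1)(k-4),\qquad v=\gamma^2 .
$$

Thus $k=1$ for $S=1/2$, and $k=4$ for $S=1$. The matrix $T_a$ contains the rank-three tensor $Q_a=\{S_z^2,S_a\}-\frac{k+2}6S_a$, which vanishes only for $S\le1$. We therefore set $h_a=\gamma(S_a+yQ_a)$ for $a=1,2$.

Appendix A reduces Eqs. (16) and (17) for these couplings. The $Q_a$ component of $\beta_a=0$ gives $y=\zeta_2\lambda+O(\epsilon^2)$. The $S_a$ component is

$$
\begin{aligned}
\frac{\epsilon-\eta}2={}&\Delta_0+4\zeta_2k\lambda v+(8\zeta_3-2\zeta_2k)\lambda v^2\\
&-\big[2\zeta_2(N+8)k+(N+2)\zeta_3\big]\lambda^2v+wv\left(\tfrac{13}2y^2-18\zeta_2\lambda y\right),
\end{aligned}\tag{18}
$$

where

$$
\Delta_0=\frac v2\Big(1-\frac{13\eta}8\Big)-\frac{v^2}2-\frac{\zeta_2k}4v^3+(4\zeta_3-2\zeta_2k)\lambda v^2 .\tag{19}
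$$

The two eigenvalues of $\Gamma$ are

$$
\eta'/2=\Delta_0+\tfrac{53}{10}wvy^2,\tag{20}
$$

$$
\eta_z/2=2\Delta_0+v^2+(2-\zeta_2k)v^3-\tfrac{19}5wvy^2 .\tag{21}
$$

Solving Eq. (18) to second order gives

$$
v^*=\epsilon+(1-\eta_2-A)\epsilon^2+O(\epsilon^3),\qquad A=\frac{8\zeta_2k}{N+8}=\frac{16\pi^2\,[S(S+1)-\frac13]}{5(N+8)} .\tag{22}
$$

This accuracy suffices once Eq. (18) is used to eliminate $\Delta_0$ from Eqs. (20) and (21). Up to corrections of order $\epsilon^4$,

$$
\boxed{\;\eta'=\epsilon-(A+\eta_2)\epsilon^2+\left[A(A+\eta_2-b_1)-\eta_3-\frac{2(7N+62)\zeta_3}{(N+8)^2}+\frac{16(k-1)(k-4)\zeta_2^2}{15(N+8)^2}\right]\epsilon^3\;}\tag{23}
$$

$$
\boxed{\;\eta_z=2\eta'+2\epsilon^2+2\left[4-2\eta_2-2A-\zeta_2k-\frac{16(k-1)(k-4)\zeta_2^2}{35(N+8)^2}\right]\epsilon^3\;}\tag{24}
$$

The terms through $\epsilon^2$ are those of Ref. [2].

For the halon, $N=2$ and $S=1/2$, these become

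$$
\eta'=\epsilon-\Big(\frac{2\pi^2}{15}+\frac1{50}\Big)\epsilon^2+\Big(\frac{4\pi^4}{225}-\frac{29\pi^2}{375}-\frac{19}{1000}-\frac{38\zeta_3}{25}\Big)\epsilon^3,
$$

$$
\eta_z=2\eta'+2\epsilon^2+\Big(\frac{198}{25}-\frac{13\pi^2}{15}\Big)\epsilon^3,
$$

which is Eq. (1). Equivalently,

$$
\begin{aligned}
\nu'&=1+0.5\,\epsilon-0.4180\,\epsilon^2-0.9818\,\epsilon^3,\\
\nu_z&=1+\epsilon+0.6641\,\epsilon^2-0.8664\,\epsilon^3 .
\end{aligned}\tag{25}
$$

Applying $2v\,\partial_v$ to the right side of Eq. (18) gives the impurity correction-to-scaling exponent of the halon:

$$
\omega=\epsilon-\frac{51}{50}\epsilon^2+\Big(\frac{12\zeta_3}5-\frac{\pi^2}{30}-\frac{1979}{1000}\Big)\epsilon^3 .
$$

### C. The isotropic impurity

Now let $N=3$ and $h_a=\gamma S_a$ for $a=1,2,3$. Symmetry forbids any further coupling. With $\tilde k=3C-1$, Appendix A gives the spin dimension and the fixed point condition:

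$$
\frac{\eta'}2=v\Big(1-\frac{13\eta}8\Big)-v^2+2(1-\zeta_2\tilde k)v^3+(10\zeta_3-4\zeta_2\tilde k)\lambda v^2,
$$

$$
\frac{\epsilon-\eta}2=\frac{\eta'}2+4\zeta_2\tilde k\lambda v+(20\zeta_3-4\zeta_2\tilde k)\lambda v^2-(22\zeta_2\tilde k+10\zeta_3)\lambda^2v .
$$

Put $\tilde A=\frac{2\pi^2}{11}[S(S+1)-\frac13]$. Then $2v^*=\epsilon+(\frac12-\eta_2-\tilde A)\epsilon^2+\cdots$, and

$$
\boxed{\;\eta'=\epsilon-\Big(\tilde A+\frac5{242}\Big)\epsilon^2+\Big[\tilde A\Big(\tilde A-\frac6{121}\Big)-\frac{100\zeta_3}{121}-\frac{2155}{117128}\Big]\epsilon^3+O(\epsilon^4).\;}\tag{26}
$$

This extends the result of Ref. [4] by one order.

## V. Checks and comparisons

### A. Known limits

None of the following was used as input.

1. **Commuting couplings, Gaussian bulk.** Here $\Gamma_1$ is exact. Accordingly, each column of Table I sums to zero when the two reversed words are included.

2. **Isotropic spin, Gaussian bulk.** The three-loop coefficient of Ref. [8] is $C_A^3/4-3\zeta_2Q_R$, whose first term is scheme dependent. For $SU(2)$, $C_A=2$ and $Q_R=2C-\frac23$. This equals our $2(1-\zeta_2\tilde k)$ for every $S$.

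3. **Pinning field.** For one field and a scalar coupling $h=\hat h/2\pi$, Eq. (17) contributes $\lambda_{1111}\hat h^3/6-\lambda_{1111}^2\hat h^3/4$ to the flow of $\hat h$. These are the known coefficients [11].

4. **Endpoint of a pinning line.** For $h_1=\mathrm{diag}(h,0)$ and off-diagonal $M$, Eq. (16) gives $2\Gamma=h^2+6(\zeta_3-2\zeta_2)\lambda h^4+O(\lambda^2)$. At the pinning fixed point [11], $4\pi^2h^2=N+8+\frac{4N^2+45N+170}{2(N+8)}\epsilon$, this is
$$
\frac{N+8}{4\pi^2}\left[1+\left(\frac{3N^2+29N+106}{2(N+8)^2}+\frac{3\zeta_3}{2\pi^2}\right)\epsilon\right].
$$
It reproduces the coefficient $(1.68269N^2+17.4231N+64.6922)/(N+8)^2$ of Allais and Sachdev [10].

5. **Gradient flow.** Line defect flows obey a gradient formula [15], which tests the noncommuting $\zeta_3\lambda h^5$ terms. The derivative of $\frac12\lambda_{abcd}\,\mathrm{tr}(h_eD_aD_bD_cD_dh_e)$ gives the $\lambda D^4h$ term of Eq. (16), together with the chord sum
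$$
\textstyle\sum_i(ii)-4[(01)+(12)+(23)+(03)]+6[(02)+(13)].
$$
The $\zeta_3\lambda h^5$ part of Eq. (17) exceeds $\zeta_3$ times this sum by $-2\zeta_3\lambda_{abcd}D_cD_d(\Gamma_1h_b)$. This is a symmetric operator acting on the one-loop beta function, so it is a correction to the metric.

### B. Numerical results

The new coefficients are not small. Summing Eq. (25) directly at $\epsilon=1$ changes $(\nu',\nu_z)$ from $(1.08,\,2.66)$ at two loops to $(0.10,\,1.80)$ at three. The Monte Carlo values quoted in Ref. [2] are $1.13(2)$ and $2.33(5)$. The close agreement of the unresummed two-loop series is therefore not a sign of convergence.

A simple resummation is to truncate the series for $\epsilon/\eta'$ or $\epsilon/\eta_z$ instead. This is natural for $\eta'$, because the $A^2$ term cancels in the reciprocal, in line with the behavior $\eta'\sim S^{-2}$ found for the isotropic model at large spin [12].

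**Table II.** The resulting $[1/1]$ and $[1/2]$ Padé approximants at $\epsilon=1$.

| exponent | two loops | three loops | published numerics |
|---|---|---|---|
| halon, $\eta'$ | 0.43 | 0.20 | 0.23(3), quoted in [2] |
| halon, $\eta_z$ | 1.50 | 0.76 | 1.14(2) [1] |
| $O(3)$, $S=1/2$, $\eta'$ | 0.57 | 0.35 | 0.42(6) [6] |
| $O(3)$, $S=1$, $\eta'$ | 0.25 | 0.19 | 0.24(3) [6] |
| $O(3)$, $S=3/2$, $\eta'$ | 0.140 | 0.115 | 0.134(24) [6] |

In all five cases the numerical central value lies between the two approximants. The third order substantially improves $\eta'$ for both spin-1/2 problems, while $\eta_z$ remains poorly determined. The approximants are estimates, and we claim no error bound for them.

## VI. Conclusions

We have derived the three-loop flow of a general matrix-valued impurity in a quartic scalar theory. It gives the $\epsilon^3$ exponents of the impurity at the superfluid–insulator transition and of a spin in a critical antiferromagnet.

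The easy-plane fixed points with $S\ge1$ are multicritical [2]. Our results establish their exponents as series in $\epsilon$, but do not decide whether these fixed points survive to $d=2$; see Refs. [6,16]. Equations (16) and (17) also apply to multipolar impurities and to bulk theories of lower symmetry, where only matrix algebra remains to be done.

## Appendix A: Spin traces

### 1. Easy plane, $y=0$

Decompose matrices into spherical tensors of rank $J$ and component $m$. These are orthogonal under the trace, and we write $\simeq$ for equality of the $J=1$ parts.

The sums of powers of $S_z$ give $\mathrm{tr}S_z^4/\mathrm{tr}S_z^2=k/4$ and $\mathrm{tr}S_z^6/\mathrm{tr}S_z^2=(3C^2-3C+1)/7$. Thus $R=S_z^3-\frac k4S_z$ has rank three, and

$$
[R,S_+]=\tfrac32Q_+,\qquad [Q_+,S_-]=8R,\qquad \frac{\mathrm{tr}R^2}{\mathrm{tr}S_z^2}=\frac{3w}8,\qquad \frac{\mathrm{tr}\,Q_aQ_a}{\mathrm{tr}\,S_aS_a}=w .
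$$

From $[S_z,[S_z,S_a]]=S_a$ we obtain

$$
S_zS_aS_z=\tfrac12Q_a+\tfrac{k-4}{12}S_a,\qquad T_a=\lambda\gamma^3\big(kS_a-\tfrac32Q_a\big).
$$

Since $F_{12}=ivS_z$, we have $\Gamma_1=\frac v2[J(J+1)-m^2]$ and $\Gamma_2=-\frac12v^2m^2$. Equation (8) becomes

$$
\Gamma_3M=(2v^2\Gamma_1+2v\Gamma_2)M-2\zeta_2v^2\big(\{S_z^2,\Gamma_1M\}+S_z(\Gamma_1M)S_z\big).
$$

Hence

$$
\Gamma_3S_+\simeq-\tfrac14\zeta_2kv^3S_+,\qquad \Gamma_3S_z\simeq\big(2-\tfrac32\zeta_2k\big)v^3S_z .
$$

On rank one, $(T_a|h_a)\simeq2k\lambda v\Gamma_1$ and $\lambda_{abcd}D_aD_bD_cD_d=8\lambda v\Gamma_1$. This gives Eqs. (19)–(21) at $y=0$.

For $\Theta_a$ we use

$$
\lambda_{abcd}\,F_{eb}\otimes F_{ec}\otimes h_d=-4\lambda v^2\,S_z\otimes S_z\otimes h_a,
$$

$$
\lambda_{abef}\lambda_{efcd}=\lambda^2\big[(N+4)\delta_{ab}\delta_{cd}+2\delta_{ac}\delta_{bd}+2\delta_{ad}\delta_{bc}\big].
$$

By the first identity, the $\lambda h^5$ term projects to $(8\zeta_3-2\zeta_2k)\lambda v^2h_a$. By the second, the last line of Eq. (17) is

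$$
-2\zeta_2(N+8)\lambda T_a-2\zeta_3(N+2)\lambda^2\,\Gamma_1h_a .\tag{A1}
$$

This gives Eq. (18) at $y=0$.

### 2. Easy plane, higher multipoles

For general $h_\pm=h_1\pm ih_2$ we have $\Gamma_1=\frac14(D_+D_-+D_-D_+)$, and so $\Gamma_1h_+=\frac14[[h_+,h_-],h_+]$.

Up to a change of basis, the $O(2)$-symmetric variations of $h_+$ are spanned by $[R_J,S_+]$, with $R_J$ real, diagonal and of rank $J$. Linearizing $\Gamma_1h_+$ multiplies such a variation by $\frac v2[1+J(J+1)]$. The one-loop stability eigenvalues are therefore $\epsilon J(J+1)/2>0$.

Only $J=3$ is sourced at two loops, through $T_a$. The $Q_a$ component of $\beta_a=0$ is

$$
\tfrac12(13v-\epsilon)y-6\zeta_2\lambda v=0,
$$

so $y=\zeta_2\lambda$ at leading order. Other multipoles have relative size $O(\epsilon^2)$.

The maps $\Gamma_1$ and $\Gamma_2$ consist of nested commutators. A term linear in a rank-$J$ variation, acting on a spin operator, therefore has rank $J$. It follows that the other multipoles do not affect our exponents at order $\epsilon^3$, and neither does the $y$ dependence of $\Gamma_2$.

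It remains to expand $\Gamma_1$ and $T_a$ in $y$. The squared norms of $[S_+,Q_+]$ and $[S_+,Q_-]$ are 10 and 12 times that of $Q_+$. Keeping the matrix elements that contribute,

$$
\begin{aligned}
\Gamma_1S_+&=v\big[(\tfrac12+\tfrac{11}2wy^2)S_++yQ_+\big],&\Gamma_1Q_+&=v\big[\tfrac{11}2Q_++wyS_+\big],\\
\Gamma_1S_z&=v\big[(1+wy^2)S_z+8yR\big],&\Gamma_1R&=v\big[6R+3wyS_z\big].
\end{aligned}
$$

Second-order perturbation theory shifts the two lower eigenvalues by $(\frac{11}2-\frac15)wvy^2$ and $(1-\frac{24}5)wvy^2$. These are the last terms of Eqs. (20) and (21).

The rank-one part of $\Gamma_1h_+/\gamma$ shifts by $\frac{13}2wvy^2$. By cyclicity of the trace, the first-order change of $\mathrm{tr}(S_aT_a)$ is $3y\,\mathrm{tr}(Q_aT_a)$, which contributes $-18\zeta_2\lambda vwy$. This completes Eq. (18).

### 3. Isotropic coupling

Here $F_{ab}=iv\epsilon_{abc}S_c$ and $S_bS_aS_b=(C-1)S_a$. On a spin operator, $\Gamma_1=v$ and $\Gamma_2=-v^2$. The first line of Eq. (8) gives $(0+2-2+2)v^3$.

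For $M=S_e$ we have

$$
M_{ab}=v\big[\delta_{ab}S_e-\tfrac12(\delta_{ae}S_b+\delta_{be}S_a)\big].
$$

The three products in the second line of Eq. (8) are then $2C-\frac12$, $2C-1$ and $2C-\frac12$ times $v^3S_e$.

For the bulk terms, $T_a=\tilde k\lambda vh_a$, and $\lambda_{abcd}D_aD_bD_cD_d=10\lambda v^2$ on rank one. Also,

$$
\lambda_{abcd}F_{eb}F_{ec}h_d=-(2C+1)\lambda v^2h_a,\qquad \lambda_{abcd}F_{eb}h_cF_{ed}=-(2C-4)\lambda v^2h_a .
$$

Together with Eq. (A1), these give Section IV C.

## Appendix B: Details of the three-loop calculation

### 1. Integrals

As the infrared regulator we impose $\omega>1$ on one chord that lies in no divergent proper subdiagram. Scaling gives $I=P/(n\epsilon)$, where $P$ is the integral with that frequency set to 1. We need Euler's beta integral and

$$
\int_0^\infty\!\frac{\omega^{1-\epsilon}d\omega}{u+\omega}=-Bu^{1-\epsilon},\qquad
\int_0^\infty\!\frac{\omega^{1-\epsilon}d\omega}{(u+\omega)(u'+\omega)}=B\,\frac{u^{1-\epsilon}-u'^{\,1-\epsilon}}{u-u'} .\tag{B1}
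$$

The results are expressed through

$$
B=\frac\pi{\sin\pi\epsilon}=\frac{1+\zeta_2\epsilon^2+\cdots}\epsilon,
$$

$$
U=\frac{\Gamma(1-\epsilon)^2\Gamma(1+2\epsilon)}{2\epsilon^2}=\frac{1+3\zeta_2\epsilon^2+\cdots}{2\epsilon^2},\qquad
V=\frac{\pi B}{\sin2\pi\epsilon}=\frac{1+5\zeta_2\epsilon^2+\cdots}{2\epsilon^2}.
$$

At one loop $P=1$. A one-loop vertex subdiagram thus has the counterterm factor $-1/\epsilon$, and a one-loop self-energy has $+1/\epsilon$. Because $P=1$ exactly, counterterm diagrams with one remaining chord have only multiple poles and do not affect $c$.

At two loops,

$$
P=-B,\ \ (1-\epsilon)B,\ \ B,\ \ \epsilon B\qquad\text{for}\qquad aMbba,\ \ abMba,\ \ aMbab,\ \ abMab.\tag{B2}
$$

Here $c=[P]_{\epsilon^0}$, which gives the values quoted in Section III A.

At three loops the only counterterms that matter are single one-loop subtractions. Therefore

$$
c=[P]_{\epsilon^0}+\tfrac32\zeta_2\,s .\tag{B3}
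$$

The integer $s$ is a sum over one-loop subdiagrams. Each contributes the sign of its counterterm times the coefficient of $\zeta_2\epsilon$ in the contracted diagram. For the four entries of Eq. (B2), that coefficient is $-1,1,1,0$.

**Table III.** The pairs $(P;\,s)$. The regulated chord is $a$ unless shown as a subscript.

| word | $j=1$ | $j=2$ | $j=3$ |
|---|---|---|---|
| $abbcca$ | $B^2;\ -2$ | $-(1-\epsilon)B^2;\ 2$ | $B^2;\ -2$ |
| $abccba$ | $\frac{1-\epsilon}{1-2\epsilon}U;\ -1$ | $-\frac{1-\epsilon}{1+\epsilon}U;\ 1$ | $\frac{(1-\epsilon)^2}{1+\epsilon}U;\ -1$ |
| $abcbca$ | $-B^2-\frac{\epsilon U}{1-2\epsilon};\ 2$ | $U-\epsilon B^2;\ -1$ | $B^2-(2-\epsilon)U;\ 0$ |
| $abbcac$ | $-B^2;\ 2$ | $(1-\epsilon)B^2;\ -2$ | $-B^2;\ 2$ |
| $abccab$ | $-U;\ 1$ | $-\frac{2\epsilon}{1+\epsilon}U;\ 0$ | $\frac{2\epsilon(1-\epsilon)}{1+\epsilon}U;\ 0$ |
| $abacbc$ | $V;\ -1$ | $(\epsilon B^2;\ 0)_b$ | $(B^2;\ -2)_b$ |
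| $abcacb$ | $V-\frac{\epsilon U}{1-2\epsilon};\ -1$ | $U-(1-2\epsilon)V;\ 0$ | $(\zeta_2-1;\ 0)_b$ |
| $abcabc$ | $\frac{1-\epsilon}{1-2\epsilon}U-V;\ 0$ | $(\zeta_2-1;\ 0)_b$ | $(2-\zeta_2;\ 0)_b$ |

The entries for $j=4,5$ follow by reflection, except for the two asymmetric words:

- For $abbcac$ they are $(-\epsilon B^2;\,0)$ and $(-V;\,1)_c$.
- For $abcacb$ they are $(1;\,0)_b$ and $(B^2-U;\,-1)_b$.

All but five entries follow by applying Eq. (B1) to one chord and the beta integral to the other. For example, $aMbcabc$ gives

$$
P=B\int_0^\infty d\omega\,\frac{\omega^{1-\epsilon}}{1+\omega}\big[\omega^{-\epsilon}-(1+\omega)^{-\epsilon}\big]=-V+\frac{1-\epsilon}{1-2\epsilon}U .
$$

The first exception is $abcMbca$. The inner self-energy $bcbc$ scales as $\omega_a^{1-2\epsilon}$. Differentiating it gives $P_2+P_3+P_4=-(1-2\epsilon)P_1$ in that row, which determines $P_3$.

The other four exceptions have no subdivergences and are needed only at $\epsilon=0$. Set $\omega_b=1$ and $u=1+\omega_a$, and define

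$$
f(u)=\int_0^\infty\frac{d\omega}{(u+\omega)(1+\omega)}=\frac{\ln u}{u-1}.
$$

For $abcabc$,

$$
P_2=\int_1^\infty\frac{f}{u^2}\,du=\zeta_2-1,\qquad P_3=-\int_1^\infty\frac{f'}u\,du=2-\zeta_2 .
$$

For $abcacb$,

$$
P_3=\int_1^\infty\frac{(uf)'}u\,du=\zeta_2-1,\qquad P_3+P_4=\int_1^\infty\frac fu\,du=\zeta_2 .
$$

Equation (B3) now yields Table I.

### 2. Commutator form

Write $X\otimes Y$ for $XMY$, and let $h^2=h_ch_c$ and $F^2=F_{bc}F_{bc}$. Including the reversed words, the first three columns of Table I sum to

$$
\begin{aligned}
j=1:&\quad-a\otimes\big(\Gamma_2a+\tfrac14[F^2,a]\big)-\zeta_2(a\otimes b+b\otimes a)F_{bc}F_{ca},\\
j=2:&\quad\tfrac12F_{ab}\otimes\big(\Gamma_1F_{ab}+\tfrac12[h^2,F_{ab}]\big)+\zeta_2(ab\otimes bc-ba\otimes cb)F_{ca},\\
j=3:&\quad\tfrac12H_{abc}\otimes H_{abc}+abc\otimes(bca-cab)-\zeta_2F_{ab}(b\otimes c+c\otimes b)F_{ca}.
\end{aligned}
$$

These are exactly the terms of $-\Gamma_3(M)$ in Eq. (8) with one, two and three letters to the left of $M$. The pieces containing $[F^2,a]$, $[h^2,F_{ab}]$ and $bca-cab$ come from $[\Gamma_1,\Gamma_2]$. Columns 4 and 5 agree by reflection.

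Equations (5) and (8) can therefore differ only by terms with $M$ at one end. Both vanish at $M=1$ and preserve Hermiticity, so the difference is $[\Omega,M]$ with $\Omega$ anti-Hermitian. This is the change of basis discussed in Section II B. In the spin problems $\Omega$ is real and commutes with $S_z$, so it vanishes.
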